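\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\RV}{\operatorname{RV}_{\kk}}
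\newcommand{\Nrm}{\mathrm N}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\ISch}{\widehat{\mathfrak S}}
\newcommand{\Groth}{\mathfrak G}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Ins}{\mathscr I}
\newcommand{\bIns}{\overline{\mathscr I}}
\newcommand{\Col}{\mathscr C}

\title[Framed flags and double Grothendieck polynomials]
{Framed flags and volume models for double Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the factorial normalization of every homogenized double
Grothendieck polynomial is a realizable volume polynomial over every
field. In particular, the normalized double Schubert polynomials
$\Nrm(\Sch_w(x,-y))$ are Lorentzian, as conjectured by Huh, Matherne,
M\'esz\'aros, and St.~Dizier. The result is a case of a theorem about
words in four operators. That theorem contains the Lascoux, Lascoux-atom,
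and Grothendieck realizations of Nguyen-Dang and Wang. It also gives
realizations of double quiver polynomials, flagged Weyl characters of
northwest diagrams, and row-flagged skew Schur polynomials. A Lagrangian
variant treats involution Schubert polynomials. In each case the
coefficients are written as Chern numbers of globally generated bundles.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Double Schubert and double Grothendieck polynomials represent Schubert
classes in the equivariant cohomology and $K$-theory of the flag variety.
They depend on two alphabets, attached to the rows and the columns of a
permutation matrix. Once signs are corrected, their coefficients are
nonnegative, and one can ask whether they obey the inequalities satisfied
by intersection numbers of nef divisors.

Huh, Matherne, M\'esz\'aros, and St.~Dizier conjectured that normalized
Schubert polynomials are Lorentzian, and that the same is true in two
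alphabets \cite[Conjecture~15 and the following paragraph]{HMMS22}.
Nguyen-Dang and Wang proved the one-alphabet statement in a strong form:
normalized Grothendieck, Lascoux, and Lascoux-atom packets are volume
polynomials over every field \cite[Theorem~1.1]{NW26}. We extend their
theorem to a larger class of polynomials, which includes all double
Grothendieck polynomials.

\subsection{Admissible polynomials and the main theorem}

The normalization $\Nrm$ is the linear map $t^\alpha\mapsto t^\alpha/\alpha!$,
applied to all variables present. For a field $\kk$, let $\RV$ be the set
of polynomials
\[
 \frac q{d!}\int_Y\Bigl(\sum_it_iD_i\Bigr)^d,
\]
where $q\in\QQ_{\ge0}$, $Y$ is an integral projective $d$-fold over $\kk$,
and the $D_i$ are semiample Cartier divisors.

Give $x_i$ and $y_j$ degree $1$ and give the parameter $\beta$ degree $-1$.
If $f=\sum_kf_k(x,y)\beta^k$ is homogeneous for this grading, its
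\emph{layers} are the $f_k$. Following \cite{NW26}, its \emph{packets} are
the homogeneous polynomials
\[
 f^{[L]}(x,y,z)=\sum_kf_k(x,y)z^{L-k},\qquad L\ge\deg_\beta f.
\]

Put $x\oplus y=x+y+\beta xy$ and $\omega_k=x_1\cdots x_k$. Let
$\partial_i f=(f-s_if)/(x_i-x_{i+1})$, where $s_i$ exchanges $x_i$ and
$x_{i+1}$, and set
\[
 \dd_if=\partial_i\bigl((1+\beta x_{i+1})f\bigr),\qquad
 \pi_i^yf=\dd_i\bigl((x_i\oplus y)f\bigr),\qquad
 \pi_i=\pi_i^0,\qquad\bar\pi_i=\pi_i-1.
\]
For a partition $\mu$, the \emph{Lascoux polynomials} and \emph{Lascoux
atoms} are $\pi_wx^\mu$ and $\bar\pi_wx^\mu$, the products being taken
along a reduced word for $w$ \cite{BSW20}. The \emph{double Grothendieck
polynomials} $\Groth_w(x,y;\beta)$, $w\in S_n$, are determined by
\[
 \Groth_{w_0}=\prod_{i+j\le n}(x_i\oplus y_j),\qquad
 \Groth_{ws_i}=\dd_i\Groth_w\quad\text{if }w(i)>w(i+1);
\]
see \cite{FK94}. The usual signed polynomial is the value at $\beta=-1$,
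and the value at $\beta=0$ is $\Sch_w(x,-y)$. For a Young diagram $\lambda$
contained in the Rothe diagram $D(w)=\{(i,j):j<w(i),\ i<w^{-1}(j)\}$, put
\[
 \Groth_{w,\lambda}=\Groth_w\Big/\prod_{(i,j)\in\lambda}(x_i\oplus y_j).
\]
This quotient is a polynomial by Proposition~\ref{prop:double}.

We build polynomials one $x$-variable at a time. Let
$\mathcal P_n=\QQ[\beta,y_1,y_2,\ldots][x_1,\ldots,x_n]$. For
$1\le a\le c\le n+1$ and $y\in\{0,y_1,y_2,\ldots\}$, define maps
$\mathcal P_n\to\mathcal P_{n+1}$ by
\begin{equation}\label{eq:operators}
 \Ins_c^y=\pi_c^y\cdots\pi_n^y,\qquad
 \bIns_c=\bar\pi_c\cdots\bar\pi_n,\qquad
 \Col_{a,c}^y=\omega_{a-1}\prod_{i=a}^{c-1}(x_i\oplus y)\cdot\Ins_c^y.
\end{equation}
Operators are applied from right to left, and an empty product is the
identity.

\begin{definition}
The \emph{admissible} polynomials are generated by the following rules.
The constant $1$ is admissible of level $0$. If $f$ is admissible of level
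$n$, then $\omega_kf$ is admissible of level $n$ for $k\le n$, and
$\Ins_c^yf$, $\bIns_cf$, $\Col_{a,c}^yf$ are admissible of level $n+1$.
\end{definition}

A finite set $D\subset\mathbb Z_{>0}^2$ is a \emph{northwest diagram} if
$(i,j),(i',j')\in D$ with $i<i'$ and $j>j'$ implies $(i,j')\in D$. Write
$\chi_D$ for the character of its flagged Schur module, that is, the dual
character of its flagged Weyl module. Rothe diagrams and left-justified
diagrams are northwest, and they give the Schubert and key polynomials.

\begin{theorem}\label{thm:main}
Let $\kk$ be any field. The normalizations of the following polynomials
belong to $\RV$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item all packets and layers of $\Groth_w(x,y;\beta)$, and more generally
of $\Groth_{w,\lambda}$, for every $w\in S_n$ and every Young diagram
$\lambda\subseteq D(w)$;
\item all packets and layers of every admissible polynomial, a class that
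includes the Lascoux polynomials and Lascoux atoms;
\item $\chi_D$ for every northwest diagram $D$, and every row-flagged skew
Schur polynomial;
\item the involution Schubert polynomial $\ISch_v$ of every involution
$v\in S_n$.
\end{enumerate}
Each of these normalizations is Lorentzian. If it is nonzero, its support
is the set of integral bases of a polymatroid algebraic over $\kk$, and in
characteristic zero it has a smooth projective realization.
In particular, $\Nrm(\Sch_w(x,-y))$ is Lorentzian for every $w$.
\end{theorem}

The last sentence is the two-alphabet conjecture of \cite{HMMS22}.
Theorem~1.1 of \cite{NW26} is the case $y=0$, $\lambda=\varnothing$ of (a),
together with the two families named in (b). That paper explicitly leaves
aside double Schubert polynomials, general flagged skew shapes, and
diagram-indexed modules. When $w$ is a Zelevinsky permutation and $\lambda$
is the diagram of the dense orbit, the layer $\Groth_{w,\lambda}|_{\beta=0}$
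is the double quiver polynomial of \cite[\S2]{KMS06}, with its second
alphabet negated.

Earlier results in two alphabets concern supports or reciprocals.
Castillo, Cid-Ruiz, Mohammadi, and Monta\~no proved that double Schubert
supports are $M$-convex \cite{CCMM23}. Cid-Ruiz, Li, and Matherne proved that
$\Sch_w(x,-y)$ is a covolume polynomial \cite{CLM24}. This controls the
Hessians of the reciprocal polynomial, whereas the conjecture concerns
those of the polynomial itself. Cid-Ruiz proved that double Grothendieck
supports are $M^\natural$-convex \cite{CR26}. Part (a) recovers that
theorem and strengthens it to a statement about coefficients. Unflagged
skew Schur polynomials are treated in \cite{ND26,Zha26}.

\subsection{The geometric construction}

The proof in \cite{NW26} passes to the reciprocal polynomial and writes it
as the pushforward of a top Chern class. Under that passage the double
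staircase $\Groth_{w_0}$ produces top Chern classes of kernel bundles,
which need not be globally generated. We therefore work with the
coefficients directly.

The parameter $\beta$ becomes the hyperplane class of $\PP^L$. Over $\PP^L$
we construct a variety $T$ with a flag of subbundles $S_i$ of split bundles
$V_i$. Both $V_i/S_i$ and $S_i^\vee(1)$ are globally generated. The
variables $x_i$ record Chern classes of the quotients at the end of the
construction. The variables $y_j$ record Chern classes of the twisted duals
at intermediate stages. For a double Grothendieck polynomial, $T$ is a
tower of $\ell(w)$ projective-line bundles, and
\begin{equation}\label{eq:intro-chern}
 [x^\alpha y^\gamma\beta^k]\,\Groth_w
 =\int_T\beta^{L-k}\prod_ic_{\alpha_i}(\cE_i)\prod_jc_{\gamma_j}(\cG_j)
 \qquad(k\le L)
\end{equation}
with all $\cE_i$ and $\cG_j$ globally generated.

The calculation rests on two identities. Inserting a row into the flag
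realizes $\Ins_c^y$, provided one adds a Chern factor in $y$. Adding a
column realizes a product of factors $x_i\oplus y$ and leaves over
exactly that Chern factor.

Several ingredients come from earlier work. The passage from Chern numbers
to volumes is due to Cid-Ruiz \cite[Proposition~6.2]{CR25}, and in
realizable form to Nguyen-Dang and Wang \cite[Proposition~2.10]{NW26}.
The product of Chern polynomials that we follow through the construction is
Lascoux's nonsymmetric Cauchy kernel; see \cite{FL09}. The operators
$\pi_i^y$ occur in the double orthodontia formula of Setiabrata and
St.~Dizier \cite{SS24}. Our towers are of Bott--Samelson type, and the top
Chern factor used for atoms plays the role of the co-row bundle of
\cite[Proposition~3.9]{NW26}.

\subsection{Organization}

Section~\ref{sec:prelim} converts Chern numbers into volumes.
Section~\ref{sec:flags} constructs a model for every admissible polynomial.
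Section~\ref{sec:packets} identifies the families in (a)--(c), and
Section~\ref{sec:involution} treats (d). Section~\ref{sec:inequalities}
completes the proof and records coefficient inequalities.

\section{Volume polynomials and Chern numbers}\label{sec:prelim}

\subsection{Realizable volume polynomials}

A form of degree $d$ with nonnegative coefficients is Lorentzian exactly
when its support is $M$-convex and each of its derivatives of order $d-2$
has a Hessian with at most one positive eigenvalue
\cite[Theorem~2.25]{BH20}. We include the zero polynomial. The following
known facts will be used without proof.

\begin{proposition}\label{prop:known}
Let $g\in\RV$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Differentiating $g$, or setting a variable to zero, gives a member of
$\RV$ \cite[Theorem~1.3 and Remark~1.14]{GHMSW25}.
\item If $\kk=\mathbb C$, then $g$ is Lorentzian \cite[Theorem~4.6]{BH20}.
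\item If $g\ne0$, its support is the set of integral bases of a polymatroid
algebraic over $\kk$ \cite[Proposition~5.4]{GHMSW25}.
\item If $g\ne0$ and $\operatorname{char}\kk=0$, the realizing variety can
be taken smooth \cite[Proposition~2.5]{NW26}.
\end{enumerate}
\end{proposition}

\subsection{General sections and total Chern classes}

From now on, varieties are integral and projective over an algebraic
closure $\bar\kk$, and \emph{generated} means globally generated. Chern
classes act on rational Chow groups by cap product, as in \cite{Ful98}.
We write $c_t(\cE)=\sum_ic_i(\cE)t^i$ and suppress pullbacks. For
$p:T'\to T$, the equation $p_*\phi=\phi'$ means
$p_*(\phi\cap[T'])=\phi'\cap[T]$. Projective bundles parametrize lines.

A general zero locus may be reducible, but one component carries all of its
numerical information.

\begin{lemma}\label{lem:cut}
Let $\cG$ be a bundle of rank $r\ge1$ on a variety $T$, and let
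$W\otimes\cO_T\twoheadrightarrow\cG$ with $W$ finite dimensional. For
general $s\in W$, either $s$ vanishes nowhere and $c_r(\cG)\cap[T]=0$, or
there are a subvariety $T_1$ on which $s$ vanishes and a number
$q\in\QQ_{>0}$ such that
\[
 \int_Tc_r(\cG)\,\phi=q\int_{T_1}\phi
\]
for every polynomial $\phi$ in Chern classes of bundles on $T$.
\end{lemma}
\begin{proof}
Let $I=\{(t,[s]):s(t)=0\}\subset T\times\PP(W)$. It is empty or a projective
bundle over $T$. If $I\to\PP(W)$ is not surjective, the first alternative
holds. Otherwise its general fibre, the zero locus of $s$, has pure
codimension $r$ in $T$. Hence $c_r(\cG)\cap[T]$ is a positive combination of
the components of that fibre \cite[Proposition~14.1]{Ful98}.

For a proper surjection of irreducible varieties, the components of a
general fibre are algebraically equivalent in the source
\cite[Lemma~2.6]{HHMWW25}; see also \cite[proof of Lemma~2.1]{GHMSW25}.
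Our components are therefore algebraically equivalent in $I$, and so in
$T$. Any one of them serves as $T_1$.
\end{proof}

The next statement is \cite[Proposition~2.10]{NW26}. We include the short
argument, together with the descent from $\bar\kk$ to $\kk$.

\begin{proposition}\label{prop:total}
If $\cE_1,\ldots,\cE_s$ are generated bundles on a variety $T$, then the
normalization of $\int_T\prod_ic_{t_i}(\cE_i)$ belongs to $\RV$.
\end{proposition}
\begin{proof}
Write each $\cE_i$ as a quotient of a trivial bundle, with kernel $\cK_i$ of
rank $r_i\ge1$. On the fibre product of the bundles $\PP(\cK_i)$ over $T$,
the line bundles $\cO_i(1)$ are generated. Let $h_i=c_1(\cO_i(1))$. Since
$c(\cK_i)^{-1}=c(\cE_i)$, the class $\prod_ih_i^{r_i-1+\alpha_i}$ pushes
forward to $\prod_ic_{\alpha_i}(\cE_i)$.

Apply Lemma~\ref{lem:cut} to $\cO_i(1)$ a total of $r_i-1$ times, for each
$i$. Either all the Chern numbers vanish, or we obtain a variety $Y$ and
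$q>0$ with
\[
 \int_T\prod_ic_{\alpha_i}(\cE_i)=q\int_Yh^\alpha\qquad(|\alpha|=\dim T).
\]
This is a realization over $\bar\kk$. It is defined over a finite extension
$\kk'$ of $\kk$. Regarded as a $\kk$-scheme, the model over $\kk'$ is
integral and projective, and its intersection numbers are multiplied by
$[\kk':\kk]$.
\end{proof}

\section{Framed flags and hyperplane towers}\label{sec:flags}

Fix $L\ge0$. Put $\cM=\cO_{\PP^L}(1)$ and $\beta=c_1(\cM)$, and identify
the rational Chow group of $\PP^L$ with $\QQ[\beta]/(\beta^{L+1})$.

\subsection{The kernel of a framed flag}

\begin{definition}
A \emph{framed flag} of level $n$ consists of a variety $T$, a morphism
$\rho:T\to\PP^L$, an integer $m\ge0$, and a chain of subbundles
$0=S_{n+1}\subset S_n\subset\cdots\subset S_1$ on $T$ such that
$\rk S_i=n+1-i$ and $S_i$ is a subbundle of
\[
 V_i=\cM e_i\oplus\cdots\oplus\cM e_n\oplus\cO^{\oplus m}\ \subseteq\ V_1.
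\]
The symbols $e_1,\ldots,e_n$ label the copies of $\cM$ and form the
\emph{frame}.
\end{definition}

Both $V_i$ and $V_i^\vee\otimes\cM$ are sums of copies of $\cO$ and $\cM$.
Their quotients
\[
 \cE_i=V_i/S_i,\qquad\cF_i=S_i^\vee\otimes\cM
\]
are therefore generated. Set
\[
 \xi_k=\beta-c_1(S_k/S_{k+1}),\qquad
 u_i=\frac{x_i}{1+\beta x_i},\qquad
 H_i(u)=\prod_{k=i}^n\frac1{1-u\xi_k},
\]
with $H_{n+1}=1$. Classes of positive degree are nilpotent, so all such
fractions are polynomials with coefficients in the ring generated by Chern
classes on $T$. Whitney's formula gives
\begin{equation}\label{eq:whitney}
 c_y(\cF_i)=\prod_{k=i}^n(1+y\xi_k),\qquad
 c_{x_j}(\cE_i)=\prod_{k=i}^n\frac{1+\beta x_j}{1+(\beta-\xi_k)x_j}=H_i(u_j).
\end{equation}
The \emph{kernel} of the flag is
\[
 K_S=\prod_{i=1}^nc_{x_i}(\cE_i)=\prod_{i=1}^nH_i(u_i).
\]

\begin{definition}
A \emph{model} of $f\in\mathcal P_n$ consists of a framed flag of level $n$,
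finitely many generated bundles $\cG_j$ on $T$, and $q\in\QQ_{\ge0}$, such
that
\begin{equation}\label{eq:model}
 f\equiv q\,\rho_*(\Theta K_S)\pmod{\beta^{L+1}},\qquad
 \Theta=\prod_jc_{y_j}(\cG_j).
\end{equation}
\end{definition}

The map $\rho_*$ is $\QQ[\beta]$-linear and $\Theta$ does not involve $x$.
Consequently, if $\mathscr O$ is one of the operators
\eqref{eq:operators} or multiplication by $\omega_k$, then
\begin{equation}\label{eq:transport}
 \mathscr Of\equiv q\,\rho_*(\Theta\cdot\mathscr OK_S)\pmod{\beta^{L+1}}.
\end{equation}
It remains to give a geometric meaning to $\mathscr OK_S$.

\subsection{Inserting a row}

For $1\le c\le n+1$, add a new copy of $\cM$ in position $c$ of the frame,
and put
\[
 S_i^+=S_i\oplus\cM\quad(i\le c),\qquad S_i^+=S_{i-1}\quad(i>c).
\]
This is a framed flag of level $n+1$ on $T$. Its sequence of roots is
$(\xi_1,\ldots,\xi_{c-1},0,\xi_c,\ldots,\xi_n)$. Hence
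\begin{equation}\label{eq:inserted}
 K_{S^+}=\prod_{i=1}^cH_i(u_i)\prod_{i=c}^nH_i(u_{i+1}),\qquad
 c_y(\cF_c^+)=c_y(\cF_c).
\end{equation}

Up to explicit factors, both insertion operators carry the old kernel to
the new one.

\begin{lemma}\label{lem:insert}
One has
\[
 \Ins_c^yK_S=c_y(\cF_c)\,K_{S^+},\qquad
 \bIns_cK_S=\xi_c\cdots\xi_n\;u_{c+1}\cdots u_{n+1}\,K_{S^+}.
\]
\end{lemma}
\begin{proof}
Put $\partial_i'=(1+\beta x_i)(1+\beta x_{i+1})\partial_i$. This operator is
linear over $s_i$-invariants, kills $1$, and satisfies
$\partial_i'u_i=1=-\partial_i'u_{i+1}$. Since
$(1+\beta x_i)(u_i+y)=x_i\oplus y$, we have
$\pi_i^yf=\partial_i'((u_i+y)f)$. It follows that
\[
 \pi_i^y(1-u_{i+1}\xi_i)=1+y\xi_i,\qquad
 \bar\pi_i(1-u_{i+1}\xi_i)=u_{i+1}\xi_i.
\]
Now
\[
 H_i(u_i)H_{i+1}(u_{i+1})=H_i(u_i)H_i(u_{i+1})\cdot(1-u_{i+1}\xi_i),
\]
and $H_i(u_i)H_i(u_{i+1})$ is $s_i$-invariant. Thus $\pi_i^y$, applied to
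$H_i(u_i)H_{i+1}(u_{i+1})$, replaces the second factor by
$(1+y\xi_i)H_i(u_{i+1})$. The operator $\bar\pi_i$ replaces it by
$u_{i+1}\xi_iH_i(u_{i+1})$.

Start from $K_S=\prod_{i=1}^{n+1}H_i(u_i)$ and apply this for
$i=n,n-1,\ldots,c$. At step $i$, no other factor involves $x_i$ or
$x_{i+1}$. Comparison with \eqref{eq:whitney} and \eqref{eq:inserted} gives
both formulas.
\end{proof}

\subsection{The hyperplane tower}

Let $\cL$ be a line bundle on $T$ and let $1\le j\le k+1\le n+1$. Put
$R_{k+1}=S_{k+1}$. Let $p:T'\to T$ parametrize chains
\begin{equation}\label{eq:tower}
 R_{k+1}\subset R_k\subset\cdots\subset R_j,\qquad
 R_i\subset S_i\oplus\cL\ \text{ of corank one}.
\end{equation}
For $j\le i\le k+1$ set
\[
 \cN_i=(S_i\oplus\cL)/R_i,\qquad\eta_i=\beta-c_1(\cN_i).
\]
In particular $\cN_{k+1}=\cL$. One Gysin formula covers every use of this
tower.

\begin{lemma}\label{lem:tower}
The map $p$ is a tower of $k+1-j$ projective-line bundles. For
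$j\le a\le k+1$ and indeterminates $v_i$ and $y$,
\begin{equation}\label{eq:gysin}
 p_*\left[\frac{1+y\eta_{k+1}}{1+y\eta_a}\prod_{i=j}^k(1-v_i\eta_i)\right]
 =\prod_{i=j}^{a-1}v_i\;\prod_{i=a}^k\frac{v_i+y}{1+y\xi_i}.
\end{equation}
\end{lemma}
\begin{proof}
Choose $R_k,R_{k-1},\ldots,R_j$ in this order. Once $R_{i+1}$ is fixed, the
choice of $R_i$ is the choice of a line in the rank-two bundle
$\cW_i=(S_i\oplus\cL)/R_{i+1}$, and there is an exact sequence
\[
 0\longrightarrow\cN_{i+1}\longrightarrow\cW_i
 \longrightarrow S_i/S_{i+1}\longrightarrow0.
\]
Let $p_i$ be the projection from $\PP(\cW_i)$. The tautological quotient is
$\cN_i$, so
\[
 (\eta_i-\xi_i)(\eta_i-\eta_{i+1})=0,\qquad p_{i*}1=0,\qquad p_{i*}\eta_i=-1.
\]
For a polynomial $\phi$, the class $p_{i*}\phi(\eta_i)$ is therefore the
divided difference
$\bigl(\phi(\eta_{i+1})-\phi(\xi_i)\bigr)/(\xi_i-\eta_{i+1})$, formed before
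the classes are substituted. In particular,
\[
 p_{i*}(1-v_i\eta_i)=v_i,\qquad
 p_{i*}\frac{1-v_i\eta_i}{1+y\eta_i}
 =\frac{v_i+y}{1+y\xi_i}\cdot\frac1{1+y\eta_{i+1}}.
\]
Push forward in the order $i=j,j+1,\ldots,k$, using the first identity for
$i<a$ and the second for $i\ge a$. At each step the classes with larger
index are pulled back from the base. The final denominator
$1+y\eta_{k+1}$ cancels the numerator in \eqref{eq:gysin}.
\end{proof}

\subsection{Adding a column}

Let $0\le k\le n$, and form the tower \eqref{eq:tower} with $j=1$ and
$\cL=\cO$. Replace $m$ by $m+1$, and put $S_i'=R_i$ for $i\le k$ and
$S_i'=S_i$ for $i>k$. Since $R_i\subset V_i\oplus\cO$, this is a framed flag
of level $n$ on $T'$. Its kernel pushes forward as follows.

\begin{proposition}\label{prop:column}
For $1\le a\le k+1$,
\[
 p_*\bigl(c_y(\cF_a')K_{S'}\bigr)
 =\omega_{a-1}\prod_{i=a}^k(x_i\oplus y)\cdot c_y(\cF_{k+1})K_S.
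\]
\end{proposition}
\begin{proof}
Here $\eta_{k+1}=\beta$. For $i\le k+1$, the exact sequence
$0\to S_i'\to S_i\oplus\cO\to\cN_i\to0$ gives
\[
 c_y(\cF_i')=c_y(\cF_i)\frac{1+y\beta}{1+y\eta_i},\qquad
 H_i'(u_i)=H_i(u_i)\frac{1-u_i\eta_i}{1-u_i\beta}.
\]
Also $(1-u_i\beta)^{-1}=1+\beta x_i$, and $H_i'=H_i$ for $i>k$.
By Lemma~\ref{lem:tower} with $v_i=u_i$, the pushforward is
\[
 c_y(\cF_a)K_S\prod_{i=1}^k(1+\beta x_i)\prod_{i=1}^{a-1}u_i
 \prod_{i=a}^k\frac{u_i+y}{1+y\xi_i}.
\]
The denominators change $c_y(\cF_a)$ into $c_y(\cF_{k+1})$. Finally,
$(1+\beta x_i)u_i=x_i$ and $(1+\beta x_i)(u_i+y)=x_i\oplus y$.
\end{proof}

Apply the proposition to the inserted flag $S^+$, with $k=c-1$. The
leftover factor is $c_y(\cF_c^+)=c_y(\cF_c)$, which is the one required by
Lemma~\ref{lem:insert}. Hence, for the resulting flag $S'$ of level $n+1$,
\begin{equation}\label{eq:row-column}
 \Col_{a,c}^yK_S=p_*\bigl(c_y(\cF_a')K_{S'}\bigr).
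\end{equation}

\subsection{Models of admissible polynomials}

We can now treat all four operators. Only the atom operator requires
passing to a subvariety.

\begin{theorem}\label{thm:model}
For every $L\ge0$, every admissible polynomial has a model. If the
operators $\bIns_c$ are not used, one may take $q=1$ and take $T$ to be a
tower of projective-line bundles over $\PP^L$.
\end{theorem}
\begin{proof}
The constant $1$ has the model $T=\PP^L$ of level $0$. Suppose that $f$ has
a model of level $n$, and use \eqref{eq:transport}.

For $\omega_kf$, take $y=0$ in Proposition~\ref{prop:column}. For
$\Ins_c^yf$, use the flag $S^+$ and Lemma~\ref{lem:insert}. For
$\Col_{a,c}^yf$, use \eqref{eq:row-column}. In the last two cases, if
$y=y_j$, replace $\cG_j$ by $\cG_j\oplus\cF_c$ or by $\cG_j\oplus\cF_a'$,
respectively. These bundles are generated. If $y=0$, no bundle is added.

It remains to treat $\bIns_cf$. As $\bIns_{n+1}=\Ins_{n+1}^0$, we may assume
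$c\le n$. The product $\xi_c\cdots\xi_n$ in Lemma~\ref{lem:insert} is the
top Chern class of $\cF_c$. This bundle is generated by the space $W$ of
homomorphisms $\psi:V_1\to\cM$ defined on $\PP^L$. Apply
Lemma~\ref{lem:cut} to a general $\psi$, chosen so that its restriction to
$\cM e_n$ is a nonzero scalar.

In the first alternative of that lemma, $\bIns_cf\equiv0$, and any framed
flag of level $n+1$ gives a model with $q=0$. In the second, we obtain
$T_1\subseteq T$ on which $\psi(S_c)=0$. A class on $\PP^L$ is determined by
its degrees against the powers of $\beta$. Therefore, for some $q_1\ge0$,
\begin{equation}\label{eq:after-cut}
 \bIns_cf\equiv q_1\,(\rho|_{T_1})_*
 \bigl(\Theta\,u_{c+1}\cdots u_{n+1}K_{S^+}\bigr)\pmod{\beta^{L+1}}.
\end{equation}

Let $g$ be the automorphism of $V_1$ that replaces the $e_n$-coordinate of
a vector $v$ by $\psi(v)$ and keeps its other coordinates. It preserves
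$V_1,\ldots,V_n$. Replacing $S_\bullet$ by $gS_\bullet$ changes no Chern
class, so we may assume that on $T_1$
\begin{equation}\label{eq:smaller}
 S_i\subset\cM e_i\oplus\cdots\oplus\cM e_{n-1}\oplus\cO^{\oplus m}
 \qquad(c\le i\le n).
\end{equation}
Form the tower \eqref{eq:tower} over $T_1$ with $j=c$, $k=n$, and a new
summand $\cL=\cM e_*$. Put
\[
 S_i'=S_i\oplus\cM e_*\quad(i\le c),\qquad S_{i+1}'=R_i\quad(c\le i\le n).
\]
By \eqref{eq:smaller}, this is a framed flag of level $n+1$ for the frame
\[
 (e_1,\ldots,e_{c-1},\,e_n,\,e_c,\ldots,e_{n-1},\,e_*).
\]
We have $H_i'=H_i$ for $i\le c$, and $H_{i+1}'(u)=H_i(u)(1-u\eta_i)$ for
$c\le i\le n$. By \eqref{eq:inserted} and Lemma~\ref{lem:tower} with $y=0$,
\[
 p_*K_{S'}=K_{S^+}\;p_*\prod_{i=c}^n(1-u_{i+1}\eta_i)
 =u_{c+1}\cdots u_{n+1}K_{S^+}.
\]
Together with \eqref{eq:after-cut}, this gives a model of $\bIns_cf$.
\end{proof}

The homogenizing variable is supplied by one more generated bundle.

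\begin{corollary}\label{cor:admissible}
The normalized packets and layers of every admissible polynomial belong to
$\RV$.
\end{corollary}
\begin{proof}
Take a model of $f$ over $\PP^L$, where $L\ge\deg_\beta f$. The generated
bundle $\cQ=\cO^{\oplus(L+1)}/\cM^\vee$ has $c_z(\cQ)=\sum_i\beta^iz^i$.
By \eqref{eq:model},
\begin{equation}\label{eq:packet-chern}
 f^{[L]}(x,y,z)=q\int_T\prod_ic_{x_i}(\cE_i)\prod_jc_{y_j}(\cG_j)\;c_z(\cQ).
\end{equation}
Proposition~\ref{prop:total} gives $\Nrm(f^{[L]})\in\RV$. Differentiating
$L-k$ times in $z$ and setting $z=0$ yields $\Nrm(f_k)$, so
Proposition~\ref{prop:known}(i) gives the layers.
\end{proof}

\section{Polynomial packets in one and two alphabets}\label{sec:packets}

\subsection{Double Grothendieck and quiver polynomials}

Removing the first column of a permutation matrix gives a recursion in the
operators $\Col_{a,c}^y$.

\begin{proposition}\label{prop:double}
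Let $w\in S_n$ and let $\lambda\subseteq D(w)$ be a Young diagram. Then
$\Groth_{w,\lambda}$ is a polynomial, and
\[
 \Groth_{w,\lambda}^\circ
 :=\Groth_{w,\lambda}\prod_{(i,j)\in\lambda}x_i
\]
is admissible of level $n$. In particular, $\Groth_w$ is admissible.
\end{proposition}
\begin{proof}
We induct on $n$, the case $n=0$ being trivial. Let $c=w^{-1}(1)$. Obtain
$w'\in S_{n-1}$ by deleting the entry $1$ of $w$ and lowering the other
entries by one. Obtain $\hat w\in S_n$ by moving the entry $1$ to the last
position. Then
\[
 \Groth_{\hat w}=\prod_{i=1}^{n-1}(x_i\oplus y_1)\cdot
 \Groth_{w'}(x;y_2,y_3,\ldots).
\]
Indeed, this holds by definition when $w'$ is the longest permutation, and
$\dd_1,\ldots,\dd_{n-2}$ commute with multiplication by the symmetric
prefactor.

Moving the entry $1$ back to position $c$ removes an inversion at each
step, so $\Groth_w=\dd_c\cdots\dd_{n-1}\Groth_{\hat w}$. The factor
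$x_i\oplus y_1$ commutes with $\dd_k$ for $k>i$. Hence
\begin{equation}\label{eq:recursion}
 \Groth_w=\prod_{i=1}^{c-1}(x_i\oplus y_1)\cdot
 \pi_c^{y_1}\cdots\pi_{n-1}^{y_1}\Groth_{w'}(x;y_2,\ldots)
 =\Col_{1,c}^{y_1}\Groth_{w'}(x;y_2,\ldots).
\end{equation}

The first column of $D(w)$ occupies rows $1,\ldots,c-1$. Deleting that
column and the empty row $c$ gives $D(w')$. Let $a-1\le c-1$ be the length
of the first column of $\lambda$, and let $\lambda^-$ be $\lambda$ with that
column deleted. Then $\lambda^-\subseteq D(w')$. For $(i,j)\in\lambda$ we
have $i<c$, so the rational function $x_i/(x_i\oplus y_j)$ commutes with
$\pi_c^{y_1},\ldots,\pi_{n-1}^{y_1}$. Multiplying \eqref{eq:recursion} by
all these functions gives
\[
 \Groth_{w,\lambda}^\circ
 =\Col_{a,c}^{y_1}\Groth_{w',\lambda^-}^\circ(x;y_2,\ldots).
\]
Admissibility is unaffected by renaming the $y_j$, so the induction
continues. Finally, each $x_i\oplus y_j$ is coprime to every monomial in
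$x$. Since $\Groth_{w,\lambda}^\circ$ is a polynomial, so is
$\Groth_{w,\lambda}$.
\end{proof}

The step \eqref{eq:recursion} adds $c-1$ projective-line bundles, and these
numbers sum to $\ell(w)$. Thus Theorem~\ref{thm:model} gives
\eqref{eq:intro-chern}.

\subsection{Lascoux polynomials and atoms}

The other two families of \cite{NW26} need only insertions and
multiplication by $\omega_n$.

\begin{proposition}\label{prop:lascoux}
For $w\in S_n$ and a partition $\mu=(\mu_1,\ldots,\mu_n)$, the polynomials
$\pi_wx^\mu$ and $\bar\pi_wx^\mu$ are admissible of level $n$.
\end{proposition}
\begin{proof}
Write $w=s_c\cdots s_{n-1}w'$ with $w'\in S_{n-1}$, where $c=w(n)$; the
lengths add. Put $\mu'=(\mu_1-\mu_n,\ldots,\mu_{n-1}-\mu_n)$. The symmetric
monomial $\omega_n$ commutes with all the operators involved, so
\[
 \pi_wx^\mu=\omega_n^{\mu_n}\,\Ins_c^0\,\pi_{w'}x^{\mu'},\qquad
 \bar\pi_wx^\mu=\omega_n^{\mu_n}\,\bIns_c\,\bar\pi_{w'}x^{\mu'}.
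\]
Induct on $n$.
\end{proof}

\subsection{Northwest diagrams and flagged skew shapes}

In this subsection $\beta=0$, so $\pi_if=\partial_i(x_if)$. We use Magyar's
recurrence \cite{Mag98}, in the form recalled in \cite[\S2.2]{AABE23}. For a
northwest diagram $D$ it states:
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item $\chi_\varnothing=1$;
\item if the first column occupies exactly rows $1,\ldots,k$, then
$\chi_D=\omega_k\chi_{D'}$, where $D'$ is $D$ without that column;
\item if row $i$ is contained in row $i+1$, then $\chi_D=\pi_i\chi_{s_iD}$,
where $s_i$ exchanges the two rows.
\end{enumerate}
Empty columns do not affect $\chi_D$. The northwest condition lets us apply
(M3) to empty rows only.

\begin{proposition}\label{prop:northwest}
If $D$ is a northwest diagram contained in the first $n$ rows, then
$\chi_D$ is the value at $\beta=0$ of an admissible polynomial of level $n$.
\end{proposition}
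\begin{proof}
We induct on $n+|D|$, starting from (M1) when $n=0$. Deleting a row or a
column, or moving an empty row, preserves the northwest condition.

Suppose that some row $c\le n$ is empty, and let $D'$ be obtained by
deleting it. Applying (M3) for $i=c,\ldots,n-1$ gives
$\chi_D=\Ins_c^0\chi_{D'}$.

Otherwise let $(k,j')$ be the lowest box of the first nonempty column.
Each row $i<k$ has a box $(i,j)$ with $j\ge j'$, and so $(i,j')\in D$. Hence
that column occupies rows $1,\ldots,k$, and (M2) applies.
\end{proof}

By the main theorem of \cite{AABE23}, these $\chi_D$ are also the Kohnert
polynomials of northwest diagrams.

For a skew shape $\nu/\mu$ with $r$ rows and $1\le b_1\le\cdots\le b_r$, the
\emph{row-flagged skew Schur polynomial} $s_{\nu/\mu}(\mathbf b)$ is the
generating function of semistandard tableaux whose entries in row $i$ are
at most $b_i$. The same induction applies to it.

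\begin{proposition}\label{prop:skew}
Every $s_{\nu/\mu}(\mathbf b)$ is obtained from an admissible polynomial by
setting $\beta$ and some of the variables to zero, and renumbering.
\end{proposition}
\begin{proof}
By inserting new letters into the alphabet, which are set to zero at the
end, we may assume $b_1<\cdots<b_r\le n$. We show that
$s_{\nu/\mu}(\mathbf b)$ is then the value at $\beta=0$ of an admissible
polynomial of level $n$, by induction on $n+r+|\nu/\mu|$. The case $n=0$ is
trivial. An empty row of the shape can be deleted together with its bound,
so assume that there is none.

Suppose that some $c\le n$ is not among the $b_i$. Let $\mathbf b^-$ be
obtained by lowering each $b_i>c$ by one. By \cite{Wac85},
\[
 s_{\nu/\mu}(\mathbf b)
 =\det\bigl(h_{\nu_i-\mu_j-i+j}(x_1,\ldots,x_{b_i})\bigr)_{i,j=1}^r,
\]
where $h_k$ is the complete homogeneous symmetric polynomial. The operator
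$\pi_b$ sends $h_k(x_1,\ldots,x_b)$ to $h_k(x_1,\ldots,x_{b+1})$, and rows of
the matrix with bound other than $b$ are $s_b$-invariant. Applying
$\pi_{n-1},\ldots,\pi_c$ in turn therefore gives
$s_{\nu/\mu}(\mathbf b)=\Ins_c^0s_{\nu/\mu}(\mathbf b^-)$.

Otherwise $b_i=i$ for all $i$. The last column of the shape occupies rows
$1,\ldots,k$ for some $k$, and its entries are forced to be $1,\ldots,k$.
They impose no further condition on the other entries. Removing the column
thus removes a factor $\omega_k$.
\end{proof}

\subsection{The example \texorpdfstring{$w=2143$}{w=2143}}

The recursion \eqref{eq:recursion} gives
\[
 \Groth_{2143}
 =\Col_{1,2}^{y_1}\Col_{1,1}^{y_2}\Col_{1,2}^{y_3}\Col_{1,1}^{y_4}\,1.
\]
Each operator $\Col_{1,2}$ contributes a copy of $\PP(\cM\oplus\cO)$, so $T$
is the fibre square of this bundle over $\PP^L$. Let $\xi$ and $\zeta$ be the
roots created at the first and second of these steps. They satisfy
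$\xi^2=\beta\xi$ and $\zeta^2=\beta\zeta$, and the final flag has roots
$(\zeta,0,\xi,0)$. The Chern polynomials are
\begin{align*}
 c_t(\cE_1)=c_t(\cG_1)&=(1+\xi t)(1+\zeta t),\\
 c_t(\cE_2)=c_t(\cE_3)=c_t(\cG_2)=c_t(\cG_3)&=1+\xi t,
\end{align*}
and $c_t(\cE_4)=c_t(\cG_4)=1$. Since
$(1+\xi s)(1+\xi t)=1+\xi(s\oplus t)$, and likewise for $\zeta$, we find
\[
 \rho_*(\Theta K_S)
 =(x_1\oplus y_1)(x_1\oplus x_2\oplus x_3\oplus y_1\oplus y_2\oplus y_3)
 =\Groth_{2143}.
\]
Setting $y=0$ recovers the packet computed in \cite[\S5.5]{NW26}.

\section{Lagrangian flags and involution Schubert polynomials}
\label{sec:involution}

Throughout this section $L=0$, so that $\beta=0$ and $\cM=\cO$. For an
involution $v\in S_n$, the involution Schubert polynomial is
$\ISch_v=\sum_w\Sch_w(x)$. The sum runs over the permutations $w$ of minimal
length for which the Demazure product $w^{-1}\circ w$ equals $v$. By
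\cite{WY17,HMP18},
\[
 \ISch_{w_0}=\prod_{1\le i\le n/2}x_i\prod_{1\le i<j\le n-i}(x_i+x_j).
\]
Moreover, if $v(i)>v(i+1)$, then $\partial_i\ISch_v$ equals
$\ISch_{s_ivs_i}$ when $s_ivs_i\ne v$, and equals $\ISch_{vs_i}$ otherwise.

Removing the cycle that contains $1$ gives a recursion in which an
$x$-variable plays the role of $y$.

\begin{lemma}\label{lem:involution}
Let $c=v(1)$, and let $v'$ be the involution obtained by deleting $1$ and $c$
and renumbering. If $c=1$, then $\ISch_v=\Ins_1^0\ISch_{v'}$. If $c>1$, then
\[
 \ISch_v(y,x_1,\ldots,x_{n-1})=y\,\Col_{1,c-1}^y\ISch_{v'},
\]
where $\ISch_{v'}$ is regarded as an element of $\mathcal P_{n-2}$.
\end{lemma}
\begin{proof}
If $c=1$, the permutations in the sum defining $\ISch_v$ are the $1\times w$
with $w$ in the sum defining $\ISch_{v'}$. Setting $y=\beta=0$ in
\eqref{eq:recursion} gives $\Sch_{1\times w}=\Ins_1^0\Sch_w$.

If $c=n>1$, then
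\[
 \ISch_v=x_1\prod_{j=2}^{n-1}(x_1+x_j)\cdot\ISch_{v'}(x_2,\ldots,x_{n-1}).
\]
This holds for $v=w_0$ by the product formula, and it propagates under
$\partial_2,\ldots,\partial_{n-2}$, which commute with the prefactor.

For $1<c<n$, start from the involution that has the cycle $(1\;n)$ and the
same $v'$. Conjugate successively by $s_{n-1},\ldots,s_c$. Each step occurs
at a descent and changes the involution, so it is effected by the
corresponding divided difference. Rename $x_1,x_2,\ldots$ as
$y,x_1,\ldots$, and commute the factors as in \eqref{eq:recursion}.
\end{proof}

For a Lagrangian subbundle, the quotient and the dual coincide. This allows
the variable $y$ to be attached to a new member of the flag.

\begin{proposition}\label{prop:involution}
For every involution $v\in S_n$ there are a variety $T$, a symplectic vector
space $U$ of dimension $2n$, and a flag of subbundles
$S_n\subset\cdots\subset S_1\subset U\otimes\cO_T$, with $\rk S_i=n+1-i$ and
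$S_1$ Lagrangian, such that
\[
 \ISch_v=\int_T\prod_{i=1}^nc_{x_i}(U/S_i).
\]
Consequently $\Nrm(\ISch_v)\in\RV$.
\end{proposition}
\begin{proof}
The integrand is $K_S=\prod_iH_i(x_i)$. The identities in
Lemma~\ref{lem:insert} and Proposition~\ref{prop:column} involve only the
roots of the flag, so they apply without a frame. We induct on $n$, starting
from a point, and use Lemma~\ref{lem:involution}.

To insert a row, add a hyperbolic plane to $U$ and use a fixed line in that
plane as the new summand. Then $S_1^+$ is again Lagrangian. This settles the
case $c=1$.

For $c>1$, take the flag for $v'$ and insert a row in position $c-1$. Add a
second hyperbolic plane, and use a fixed line in it as the summand $\cO$ for
a column with $k=c-2$. Now $\dim U=2n$. The new bundle $S_1'$ has rank $n-1$
and lies in the Lagrangian subbundle $S_1^+\oplus\cO$, so it is isotropic.

Let $p'$ be the projection from $\PP(S_1'^{\perp}/S_1')$. Its tautological
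line defines a Lagrangian subbundle $S_0'\supset S_1'$. Put
$\zeta=-c_1(S_0'/S_1')$. Since $U/S_0'\cong S_0'^\vee$,
\[
 p'_*\,c_y(U/S_0')=p'_*\bigl((1+y\zeta)c_y(\cF_1')\bigr)=y\,c_y(\cF_1').
\]
By \eqref{eq:row-column}, the integral of $c_y(U/S_0')K_{S'}$ is therefore
$y\,\Col_{1,c-1}^y\ISch_{v'}$. Renumber the flag
$S_{n-1}'\subset\cdots\subset S_0'$ to complete the induction. The bundles
$U/S_i$ are generated, so Proposition~\ref{prop:total} applies.
\end{proof}

\section{Supports and coefficient inequalities}\label{sec:inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (b) is Corollary~\ref{cor:admissible} with
Proposition~\ref{prop:lascoux}. For (a), apply that corollary to the
polynomial $\Groth_{w,\lambda}^\circ$ of Proposition~\ref{prop:double}, and
remove its monomial factor. This is possible by
Proposition~\ref{prop:known}(i), because differentiating $\Nrm(x_ig)$ with
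respect to $x_i$ gives $\Nrm(g)$. Part (c) follows in the same way from
Propositions~\ref{prop:northwest} and~\ref{prop:skew}, by taking the lowest
layer and setting variables to zero. Part (d) is
Proposition~\ref{prop:involution}.

The polynomials do not depend on $\kk$. Taking $\kk=\mathbb C$ shows that
they are Lorentzian. The remaining assertions are
Proposition~\ref{prop:known}(iii) and (iv).
\end{proof}

The Lorentzian property compares coefficients across the two alphabets and
across layers.

\begin{corollary}\label{cor:inequalities}
Let $f\ne0$ be admissible, for example $f=\Groth_w(x,y;\beta)$. Write a
packet of $f$ as $\sum_{|\alpha|=d}a_\alpha t^\alpha$, where $t=(x,y,z)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $|\gamma|=d-2$, the matrix $(a_{\gamma+e_i+e_j})_{i,j}$ has at most
one positive eigenvalue. In particular,
$a_\alpha^2\ge a_{\alpha+e_i-e_j}\,a_{\alpha-e_i+e_j}$ for all $\alpha,i,j$,
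where $e_i$ is the $i$th unit vector.
\item The support of $f|_{\beta=-1}$ is $M^\natural$-convex, and its Newton
polytope is saturated.
\item The coefficient sums of the layers $f_k$ form a log-concave sequence
without internal zeros.
\end{enumerate}
\end{corollary}
\begin{proof}
The matrices in (i) are the Hessians of the derivatives of order $d-2$ of
the normalized packet. The stated inequalities come from their principal
$2\times2$ minors.

Distinct layers have distinct degrees and cannot cancel. The support of the
packet is thus a homogenization of the support in (ii), and it is
$M$-convex. This gives $M^\natural$-convexity, and hence saturation.

For (iii), set all $x_i$ and $y_j$ equal in \eqref{eq:packet-chern}. This
replaces the bundles $\cE_i$ and $\cG_j$ by their direct sum, so
Proposition~\ref{prop:total} still applies. Now use the bivariate criterion
\cite[Example~2.26]{BH20}. One could instead use the lemma on identifying
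variables in \cite{BLP23}.
\end{proof}

\begin{remark}
The operators $\pi_i$ enter our construction only in the consecutive runs
\eqref{eq:operators}, each of which introduces a new variable. We do not
prove realizability for an arbitrary word in the $\pi_i$ and $\omega_k$, or
for $\chi_D$ when $D$ is not northwest. Section~\ref{sec:involution} does not
cover the fixed-point-free involution Schubert polynomials or $K$-theoretic
versions of $\ISch_v$.
\end{remark}

\end{document}
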